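\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\T}{\mathscr T}
\newcommand{\Rr}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A sharp $\ell^s$-boundedness theorem]{A sharp $\ell^s$-boundedness theorem for integral operators with operator-valued kernels}
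\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of integral operators with rough operator-valued kernels is $\ell^s$-bounded on $L^p(\R^d,v;L^q)$ as soon as the values of the kernels are $\ell^s$-bounded for the same $s$. This holds for all $1<p,q<\infty$, $1\le s\le\infty$ and $v\in A_p$, with the optimal power of $[v]_{A_p}$. The statement is false on general UMD Banach function spaces, and we determine exactly on which iterated Lebesgue spaces it holds. For evolution families it holds on every UMD Banach function space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weis \cite{Weis}, maximal $L^p$-regularity of the problem $u'=Au+f$ on a UMD space $X$ is decided by the $\Rr$-boundedness of the resolvent of $A$. For operators $A(t)$ that are only measurable in time, Gallarati and Veraar \cite{GV} derived maximal regularity from the $\Rr$-boundedness of a family of integral operators
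\begin{equation}\label{eq:I}
I_{k,T}f(x)=\int_{\R^d}k(x-y)T(x,y)f(y)\,dy,\qquad k\in\K.
\end{equation}
Here $T(x,y)\in\calL(X)$, and $\K$ consists of the $k\in L^1(\R^d)$ such that $|k|*\phi\le M\phi$ a.e.\ for all simple $\phi\ge0$, with $M$ the Hardy--Littlewood maximal operator over cubes. In \cite{GV} one has $d=1$ and $T$ is an evolution family. The kernel $T$ has no smoothness.

On UMD Banach function spaces $\Rr$-boundedness is the case $s=2$ of $\ell^s$-boundedness (see Subsection \ref{ss:ls}). Let $\T$ be the set of values of $T$. Gallarati, Lorist and Veraar \cite[Theorem 3.10]{GLV} proved that if $X=L^q(\Omega)$ and $\T$ is $\ell^\sigma$-bounded for \emph{all} $\sigma\in(1,\infty)$, then the operators \eqref{eq:I} are $\ell^s$-bounded on $L^p(\R^d,v;X)$ for $p,s\in(1,\infty)$ and $v\in A_p$. Lorist \cite[Theorem 3.2]{Lor} extended this to UMD Banach function spaces under the same hypothesis. For a single exponent $s$, these papers need $s<p$ and $v\in A_{p/s}$, together with $s<q$ or its analogue for function spaces; see \cite[Proposition 3.13]{GLV} and \cite[Proposition 3.3]{Lor}.

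Our first result shows that on $L^q$ a single exponent always suffices. Write $\I_\T$ for the family of all operators \eqref{eq:I} whose kernel takes values in $\T$, up to scalar factors of modulus at most one. Write $\Rr^s$ for the $\ell^s$-bound, and $\Rr^s_{p,v}$ for the $\ell^s$-bound on $L^p(\R^d,v;X)$. For $1\le r_0\le r_1\le\infty$ put
\begin{equation}\label{eq:gamma}
\gamma(p,r_0,r_1)=\max\Big\{\frac1{r_0},\ \frac1{(p-1)\,r_1'}\Big\}.
\end{equation}

\begin{theorem}\label{thm:Lq}
Let $p,q\in(1,\infty)$, $s\in[1,\infty]$ and $\gamma=\gamma(p,\min\{q,s\},\max\{q,s\})$. For every bounded family $\T\subseteq\calL(L^q(\Omega))$ and every $v\in A_p$,
\begin{equation}\label{eq:main}
\Rr^s(\T)\le\Rr^s_{p,v}(\I_\T)\le C\,[v]_{A_p}^{\gamma}\,\Rr^s(\T),
\end{equation}
where $C$ depends only on $p,q,s,d$. If $L^q(\Omega)$ is infinite-dimensional, then $\gamma$ cannot be decreased.
\end{theorem}

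In particular, $\I_\T$ is $\Rr$-bounded if and only if $\T$ is. In view of \cite{Lor} one might expect this on every UMD Banach function space. It is false, and for the iterated spaces
\[
L^{\overline q}(\Omega)=L^{q_1}(\Omega_1;\cdots L^{q_m}(\Omega_m)),\qquad \overline q\in(1,\infty)^m,
\]
we can say exactly when it holds. Call $s$ \emph{admissible} for $\overline q$ if there is an $i\in\{0,\dots,m\}$ such that $q_{i+1}=\dots=q_m=s$, and $q_1,\dots,q_i$ are all larger than $s$ or all smaller than $s$.

\begin{theorem}\label{thm:mixed}
Let $X=L^{\overline q}(\Omega)$, with each $L^{q_i}(\Omega_i)$ infinite-dimensional, and let $s\in[1,\infty]$.
\begin{enumerate}
\item If $s$ is admissible for $\overline q$, then \eqref{eq:main} holds for all bounded $\T\subseteq\calL(X)$, $p\in(1,\infty)$ and $v\in A_p$, with $C=C(p,\overline q,s,d)$ and
\[
\gamma=\gamma\big(p,\min\{s,q_1,\dots,q_m\},\max\{s,q_1,\dots,q_m\}\big).
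\]
This exponent cannot be decreased.
\item If $s$ is not admissible, there is a kernel $T$ with $\ell^s$-bounded range such that $\{I_{k,T}:k\in\K\}$ is not $\ell^s$-bounded on $L^p(\R^d,v;X)$ for any $p\in(1,\infty)$ and any $v\in A_p$.
\end{enumerate}
\end{theorem}

For example, on $L^{q_1}(L^{q_2})$ the $\Rr$-boundedness of $\T$ suffices precisely when $q_2=2$ or $(q_1-2)(q_2-2)>0$. The same construction shows that in Lorist's theorem one cannot drop the exponents $\sigma$ near $1$, nor those near $\infty$ (Corollary \ref{cor:optimal}). For the kernels that occur in \cite{GV} the obstruction disappears.

\begin{theorem}\label{thm:evol}
Let $X$ be a UMD Banach function space and $s\in[1,\infty]$. Let $(T(t,u))_{u\le t}$ be a strongly continuous evolution family on $X$, extended by zero for $t<u$, whose range $\T$ is $\ell^s$-bounded. Then $\{I_{k,T}:k\in\K\}$ is $\ell^s$-bounded on $L^p(\R,v;X)$ for all $p\in(1,\infty)$ and $v\in A_p$. If $X$ is $r_0$-convex and $r_1$-concave with $r_0\le s\le r_1$, the bound is at most
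\[
C_{X,p,s,r_0,r_1}\,[v]_{A_p}^{\gamma(p,r_0,r_1)}\,\Rr^s(\T)^2 .
\]
\end{theorem}

So on these spaces hypothesis (H4) of \cite{GV} holds for every $\Rr$-bounded evolution family.

The main step is Theorem \ref{thm:main}. It says that $\ell^s$-boundedness of $\I_\T$ on one unweighted $L^p$-space implies it on all weighted ones, with the exponent \eqref{eq:gamma}. Since the kernels are rough, a function cannot be replaced by its average on a stopping cube, as it is in Calder\'on--Zygmund theory. We use its value at a random point instead. A stopping time then distributes the functions over a sparse family of cubes with bounded overlap, and this yields the sharp exponent. For general Banach function spaces we obtain sufficient conditions (Corollary \ref{cor:UMD}), but no characterization of the spaces on which one exponent suffices.

Several ideas have earlier sources. Proposition \ref{prop:base} is the argument of \cite[Proposition 3.13]{GLV} in bilinear form, and rests on the $\ell^1$-boundedness theorem of van Neerven, Veraar and Weis \cite{NVW}. For the lattice maximal operator, which corresponds to $s=\infty$ and $T=\mathrm{Id}$, the exponent \eqref{eq:gamma} is due to Cruz-Uribe, Martell and P\'erez \cite{CMP} and to H\"anninen and Lorist \cite{HL}. The latter also use a stopping condition along chains of cubes. Random points in dyadic cubes appear in the decoupling argument of H\"anninen and Hyt\"onen \cite{HH}, where the averaging operators are composed with martingale differences. The test functions in our counterexample are of the kind used in \cite[Section 3]{LNVW}, following a counterexample in \cite[Section 8]{NVW}. There, scalar convolutions fail on $\ell^1(\ell^r)$; here the space is UMD and the failure is caused by the kernel $T$.

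Throughout, measure spaces are $\sigma$-finite, cubes have sides parallel to the axes, and simple functions have bounded support. We write $r'$ for the conjugate exponent of $r$ and $\ip{\phi}_Q=|Q|^{-1}\int_Q\phi$.

\section{Weights and sparse forms}

\subsection{Preliminaries on weights}

Let $p\in(1,\infty)$. For a weight $v$ on $\R^d$ put $v(E)=\int_Ev$ and $v'=v^{1-p'}$. One has $v\in A_p$ if
\[
[v]_{A_p}=\sup_Q\,\ip{v}_Q\ip{v'}_Q^{p-1}<\infty,
\]
and then $[v']_{A_{p'}}=[v]_{A_p}^{1/(p-1)}$ and $M$ is bounded on $L^p(v)$; see \cite[Chapter 7]{Gra}.

A \emph{grid} is one of the $3^d$ nested systems $\D^\omega=\bigcup_{j\in\Z}\D^\omega_j$, where
\[
\D_j^\omega=\big\{2^j\big([0,1)^d+z+(-1)^j\omega\big):z\in\Z^d\big\},\qquad\omega\in\{0,\tfrac13,\tfrac23\}^d.
\]
If $|x-y|_\infty<2^j/3$, then $x$ and $y$ lie in a common cube of $\D_j^\omega$ for some $\omega$. Indeed, in each coordinate at most one of the three shifts separates them.

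For a grid $\D$ and any weight $w$, Doob's inequality says that
\[
M^w\phi=\sup_{Q\in\D}\frac{\one_Q}{w(Q)}\int_Q|\phi|\,w
\]
has norm at most $p'$ on $L^p(w)$. A finite collection $\Sp\subseteq\D$ is \emph{sparse} if there are pairwise disjoint sets $E_S\subseteq S$, $S\in\Sp$, with $|E_S|\ge|S|/2$.

\subsection{A weighted estimate}

For $r_0=1$ and $r_1=\infty$ the next result is the usual sharp bound for sparse forms. The proof refines the argument of \cite{CMP,Moen}.

\begin{proposition}\label{prop:weighted}
Let $1\le r_0\le r_1\le\infty$, $p\in(1,\infty)$, $v\in A_p$, and let $\Sp$ be sparse. Let $a_S,b_S,F,G$ be nonnegative measurable functions such that, pointwise,
\[
\|(a_S)_{S\in\Sp}\|_{\ell^{r_1}}\le F,\qquad\|(b_S)_{S\in\Sp}\|_{\ell^{r_0'}}\le G .
\]
Then, with $\gamma=\gamma(p,r_0,r_1)$,
\[
\sum_{S\in\Sp}|S|\ip{a_S}_S\ip{b_S}_S\le C_p[v]_{A_p}^{\gamma}\|F\|_{L^p(v)}\|G\|_{L^{p'}(v')}.
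\]
\end{proposition}

\begin{proof}
Replacing $r_0$ by $\min\{r_0,p\}$ and $r_1$ by $\max\{r_1,p\}$ preserves the hypotheses and does not change $\gamma$. So assume $r_0\le p\le r_1$. Put $w=v'$ and
\[
A_S=\frac1{w(S)}\int_Sa_S,\quad B_S=\frac1{v(S)}\int_Sb_S,\quad\xi_S=\frac{w(S)}{w(E_S)},\quad\zeta_S=\frac{v(S)}{v(E_S)}.
\]
With $\theta=p/r_1\in[0,1]$ we claim that
\begin{equation}\label{eq:carleson}
\sum_SA_S^p\,w(S)\,\xi_S^{\theta-1}\le(p')^p\|F\|_{L^p(v)}^p.
\end{equation}
Let $\phi=F/w$, so that $\|\phi\|_{L^p(w)}=\|F\|_{L^p(v)}$. Write $a_S=t_SF$ with $\|(t_S)_S\|_{\ell^{r_1}}\le1$, and denote averages over $S$ with respect to $w$ by $\ip{\cdot}_S^w$. Then $A_S=\ip{t_S\phi}_S^w$. By Doob's inequality,
\[
\sum_S(\ip{\phi}_S^w)^p\,w(E_S)\le\|M^w\phi\|^p_{L^p(w)}\le(p')^p\|\phi\|_{L^p(w)}^p,
\]
which proves the claim if $\theta=0$. If $\theta>0$, H\"older's inequality gives
\[
A_S\le\big(\ip{t_S^{1/\theta}\phi}_S^w\big)^\theta\big(\ip{\phi}_S^w\big)^{1-\theta},
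\]
and Jensen's inequality gives
\[
\sum_S\big(\ip{t_S^{1/\theta}\phi}_S^w\big)^p\,w(S)\le\int\sum_St_S^{r_1}\phi^pw\le\|\phi\|_{L^p(w)}^p.
\]
As $w(S)\xi_S^{\theta-1}=w(S)^\theta w(E_S)^{1-\theta}$, H\"older's inequality in $S$ yields \eqref{eq:carleson}. By symmetry, with $\vartheta=p'/r_0'$,
\[
\sum_SB_S^{p'}\,v(S)\,\zeta_S^{\vartheta-1}\le p^{p'}\|G\|_{L^{p'}(w)}^{p'}.
\]
Since $|S|\ip{a_S}_S\ip{b_S}_S=|S|^{-1}w(S)v(S)A_SB_S$, the sum in the statement is at most
\[
pp'\,\|F\|_{L^p(v)}\|G\|_{L^{p'}(w)}\ \sup_S\ \frac{v(S)^{1/p}w(S)^{1/p'}}{|S|}\ \xi_S^{\frac1p-\frac1{r_1}}\ \zeta_S^{\frac1{r_0}-\frac1p}.
\]
The fraction is at most $[v]_{A_p}^{1/p}$. From $|S|/2\le|E_S|\le v(E_S)^{1/p}w(E_S)^{1/p'}$ we get $\zeta_S\xi_S^{p-1}\le2^p[v]_{A_p}$. Finally, $\xi_S,\zeta_S\ge1$ and
\[
\gamma-\frac1p=\max\Big\{\frac1{r_0}-\frac1p,\ \frac1{p-1}\Big(\frac1p-\frac1{r_1}\Big)\Big\}\ge0.
\]
So the last two factors contribute at most $(2^p[v]_{A_p})^{\gamma-1/p}$.
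\end{proof}

\section{Main result}

In this section $X$ and $Y$ are reflexive Banach function spaces. Their duals are then Banach function spaces too, and $L^p(\R^d,v;X)^*=L^{p'}(\R^d,v';X^*)$. UMD Banach function spaces, in particular the spaces $L^{\overline q}(\Omega)$, are reflexive.

\subsection{$\ell^s$-boundedness}\label{ss:ls}

For $h=(h_n)_{n=1}^N\in X^N$ and $s\in[1,\infty]$ let
\[
\|h\|_{X(\ell^s)}=\Big\|\Big(\sum_n|h_n|^s\Big)^{1/s}\Big\|_X,
\]
with a maximum if $s=\infty$. The dual norm is that of $X^*(\ell^{s'})$; see \cite[Section 1.d]{LT}.

\begin{definition}
A family $\T\subseteq\calL(X,Y)$ is \emph{$\ell^s$-bounded} if
\[
\|(T_nh_n)_n\|_{Y(\ell^s)}\le C\|h\|_{X(\ell^s)}
\]
for all $N$, all $T_1,\dots,T_N\in\T$ and all $h\in X^N$. The least such $C$ is $\Rr^s(\T)$.
\end{definition}

On UMD Banach function spaces, $\ell^2$-boundedness is equivalent to $\Rr$-boundedness \cite[Theorem 8.1.3]{HNVW2}. To a bounded family $\T$ we attach the function
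\[
\tau(h,h^*)=\sup_{U\in\T}|\ip{Uh,h^*}|,\qquad h\in X,\ h^*\in Y^*,
\]
which is a seminorm in each variable. By duality, $\Rr^s(\T)$ is the best constant in
\begin{equation}\label{eq:tau}
\sum_n\tau(h_n,h_n^*)\le\Rr^s(\T)\,\|h\|_{X(\ell^s)}\|h^*\|_{Y^*(\ell^{s'})}.
\end{equation}
Hence $\Rr^{s'}(\T^*)=\Rr^s(\T)$, and passing to the closed absolutely convex hull does not change $\Rr^s(\T)$.

The space $X$ is \emph{$r$-concave} if $\|(\|h_n\|_X)_n\|_{\ell^r}\le c\|h\|_{X(\ell^r)}$ for all $h$, and \emph{$r$-convex} if the reverse estimate holds. Every $X$ is $1$-convex and $\infty$-concave, and $Y$ is $r$-convex if and only if $Y^*$ is $r'$-concave \cite[Proposition 1.d.4]{LT}. By Minkowski's inequality, $L^{\overline q}(\Omega)$ is $r$-convex for $r\le\min q_i$ and $r$-concave for $r\ge\max q_i$, with constant one.

If $X$ is $r$-concave with $r\ge s$, and $N_1,N_2,\dots$ are disjoint sets of indices, then
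\begin{equation}\label{eq:lower}
\Big\|\Big(\|(h_n)_{n\in N_i}\|_{X(\ell^s)}\Big)_i\Big\|_{\ell^r}\le c\,\|h\|_{X(\ell^s)}.
\end{equation}
This follows from the definition and $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^s}$.

\subsection{Convolution operators}

For $\lambda>0$ let $\kappa_\lambda=(2\lambda)^{-d}\one_{[-\lambda,\lambda]^d}$. Every measurable $k$ with $|k|\le\kappa_\lambda$ belongs to $\K$. Conversely, the following elementary lemma is proved in the appendix.

\begin{lemma}\label{lem:K}
For $k\in\K$ put $c_j(k)=2^{jd}\operatorname{ess\,sup}\{|k(x)|:2^j\le|x|_\infty<2^{j+1}\}$. Then $\sum_{j\in\Z}c_j(k)\le2^{d+1}$.
\end{lemma}

Since $2^{j+1}<2^{j+3}/3$, for $k\in\K$ and almost all $(x,y)$ we have
\begin{equation}\label{eq:dyadic}
|k(x-y)|\le8^d\sum_\omega\sum_{j\in\Z}c_j(k)\sum_{Q\in\D^\omega_{j+3}}\frac{\one_Q(x)\one_Q(y)}{|Q|}.
\end{equation}
We use one known result on scalar kernels. It is \cite[Theorem 4.7]{NVW}; see also \cite[Proposition 3.6]{GLV} and \cite[Proposition 3.1]{Lor}.

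\begin{proposition}\label{prop:NVW}
If $Z$ is a UMD Banach function space and $s\in[1,\infty]$, then the operators $f\mapsto k*f$, $k\in\K$, form an $\ell^s$-bounded family on $L^2(\R^d;Z)$.
\end{proposition}

\subsection{Integral operators with operator-valued kernel}

Fix $s\in[1,\infty]$ and a nonempty bounded family $\T\subseteq\calL(X,Y)$.

\begin{definition}
A \emph{$\T$-kernel} is a map $T:\R^d\times\R^d\to\{\lambda U:|\lambda|\le1,\ U\in\T\}$ such that $(x,y)\mapsto T(x,y)h$ is strongly measurable for every $h\in X$. We let $\I_\T$ be the family of all $I_{k,T}$ with $k\in\K$ and $T$ a $\T$-kernel. Its $\ell^s$-bound from $L^p(\R^d,v;X)$ to $L^p(\R^d,v;Y)$ is $\Rr^s_{p,v}(\I_\T)$.
\end{definition}

Each $I_{k,T}$ is bounded between these spaces, because $\|I_{k,T}f\|_Y\le CM(\|f\|_X)$.

We next introduce a dyadic model. Fix a grid $\D$ and integers $j_1,\dots,j_N$, and let $Q_n(x)$ be the cube of $\D_{j_n}$ that contains $x$. For simple functions $f:\R^d\to X^N$ and $g:\R^d\to(Y^*)^N$ put
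\[
F(y)=\|f(y)\|_{X(\ell^s)},\qquad G(x)=\|g(x)\|_{Y^*(\ell^{s'})}.
\]
For $\A\subseteq\D$ define $F_\A$ and $G_\A$ in the same way from the functions
\[
f_n^\A(y)=f_n(y)\one_{\{Q_n(y)\in\A\}},\qquad g_n^\A(x)=g_n(x)\one_{\{Q_n(x)\in\A\}}.
\]
Both $F_\A$ and $G_\A$ increase with $\A$. Finally let
\[
B_\A(f,g)=\sum_{n=1}^N\ \sum_{Q\in\A\cap\D_{j_n}}\frac1{|Q|}\int_Q\int_Q\tau(f_n(y),g_n(x))\,dy\,dx,\qquad B=B_\D.
\]
The \emph{testing constant} $K=K_s(\T)\in[0,\infty]$ is the least constant such that
\begin{equation}\label{eq:test}
B(f,g)\le K\,\|F\|_\infty\|G\|_\infty\,|S|
\end{equation}
for all $\D$, $N$, $j_1,\dots,j_N$, all $S\in\D$, and all simple $f,g$ supported in $S$.

\begin{theorem}\label{thm:main}
Let $1\le r_0\le s\le r_1\le\infty$, let $X$ be $r_1$-concave and let $Y$ be $r_0$-convex. For all $p_0,p\in(1,\infty)$ and $v\in A_p$,
\[
K\le2^d\,\Rr^s_{p_0,1}(\I_\T),\qquad\Rr^s(\T)\le\Rr^s_{p,v}(\I_\T)\le C\,[v]_{A_p}^{\gamma(p,r_0,r_1)}K.
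\]
Here $C$ depends only on $p$, $d$ and the concavity and convexity constants. In particular, if $\I_\T$ is $\ell^s$-bounded on one unweighted $L^{p_0}$-space, then it is $\ell^s$-bounded on $L^p(v)$ for all $p\in(1,\infty)$ and $v\in A_p$.
\end{theorem}

The proof needs two preparations, in which we assume $K<\infty$. The first replaces the suprema in \eqref{eq:test} by averages.

\begin{lemma}\label{lem:random}
Let $\Pp\subseteq\D$ be a finite partition of $S\in\D$, and suppose that every cube of $\G\subseteq\D$ is a union of members of $\Pp$. If $\ip{F_\G}_P\le\alpha$ and $\ip{G_\G}_P\le\beta$ for all $P\in\Pp$, then $B_\G(f,g)\le K\alpha\beta|S|$.
\end{lemma}

\begin{proof}
We may replace $f,g$ by $f^\G,g^\G$, so that $F=F_\G$ and $G=G_\G$. For each $P\in\Pp$ with $\ip F_P>0$, choose a random point $y_P\in P$ with density $F/\int_PF$, and put
\[
\tilde f=\ip F_P\,\frac{f(y_P)}{F(y_P)}\quad\text{on }P.
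\]
Let $\tilde f=0$ elsewhere. Define $\tilde g$ from $g$ and $G$ in the same way, all points being independent. Then $\|\tilde f\|_{X(\ell^s)}\le\alpha$ and $\|\tilde g\|_{Y^*(\ell^{s'})}\le\beta$ everywhere. Since $\tau$ is homogeneous in each variable, for all $P,P'\in\Pp$ and all $n$,
\[
\E\int_{P'}\int_P\tau(\tilde f_n(y),\tilde g_n(x))\,dy\,dx=\int_{P'}\int_P\tau(f_n(y),g_n(x))\,dy\,dx.
\]
Summing over the pairs $P,P'$ inside each cube of $\G$ and using \eqref{eq:test}, we get
\[
B_\G(f,g)=\E B_\G(\tilde f,\tilde g)\le\E B(\tilde f,\tilde g)\le K\alpha\beta|S|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sparse}
Given simple $f,g$, there are a sparse collection $\Sp\subseteq\D$ and collections $\G_S,\ch(S)\subseteq\D$ for $S\in\Sp$ with the following properties. The $\G_S$ are pairwise disjoint, the $\ch(S)$ are pairwise disjoint, and with $\A_S=\G_S\cup\ch(S)$,
\[
B(f,g)\le4^{d+2}K\sum_{S\in\Sp}|S|\,\ip{F_{\A_S}}_S\ip{G_{\A_S}}_S.
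\]
\end{proposition}

\begin{proof}
Let $j_-=\min j_n$ and $j_+=\max j_n$. Cover the supports of $f$ and $g$ by finitely many cubes of $\D_{j_+}$. Let $\Q$ be the finite set of their subcubes in $\D$ of side length at least $2^{j_-}$, so that $B(f,g)=B_\Q(f,g)$. For $S\in\Q$ let $\Q(S)=\{Q\in\Q:Q\subseteq S\}$. For $P\in\Q(S)$ let $[P,S]=\{Q\in\D:P\subseteq Q\subseteq S\}$.

\textbf{Step 1.} Fix $S\in\Q$. Given $\A\subseteq\Q(S)$, call $P\in\Q(S)$ \emph{$\A$-large} if
\[
\ip{F_{[P,S]}}_P>4\ip{F_\A}_S\quad\text{or}\quad\ip{G_{[P,S]}}_P>4\ip{G_\A}_S.
\]
Let $\Psi(\A)$ be the set of cubes in $\Q(S)$ that are not strictly contained in an $\A$-large cube. The map $\Psi$ preserves inclusion. So the sequence $\emptyset\subseteq\Psi(\emptyset)\subseteq\Psi^2(\emptyset)\subseteq\cdots$ stabilizes at some $\A_S=\Psi(\A_S)$. From now on, large means $\A_S$-large.

Let $\ch(S)$ consist of the maximal large cubes, and let $\G_S$ consist of the cubes of $\Q(S)$ that are contained in no large cube. Then $\A_S=\G_S\cup\ch(S)$. Since $S\in\A_S$, the cube $S$ is not large. If $P\in\ch(S)$, then $[P,S]\subseteq\A_S$, and therefore
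\[
\ip{F_{\A_S}}_P>4\ip{F_{\A_S}}_S\quad\text{or}\quad\ip{G_{\A_S}}_P>4\ip{G_{\A_S}}_S.
\]
The cubes of $\ch(S)$ are disjoint, so $\sum_{P\in\ch(S)}|P|\le|S|/4+|S|/4=|S|/2$.

\textbf{Step 2.} The collection $\Pp=\ch(S)\cup(\G_S\cap\D_{j_-})$ is a partition of $S$, and every cube of $\G_S$ is a union of its members. If $P\in\G_S\cap\D_{j_-}$, then $P$ is not large and $F_{\G_S}=F_{[P,S]}$ on $P$. If $P\in\ch(S)$, then its dyadic parent $\hat P$ is not large and $F_{\G_S}=F_{[\hat P,S]}$ on $P$. In both cases
\[
\ip{F_{\G_S}}_P\le2^{d+2}\ip{F_{\A_S}}_S,
\]
and the same holds for $G$. By Lemma \ref{lem:random},
\begin{equation}\label{eq:local}
B_{\G_S}(f,g)\le4^{d+2}K|S|\,\ip{F_{\A_S}}_S\ip{G_{\A_S}}_S.
\end{equation}

\textbf{Step 3.} Apply this construction to the cubes $S\in\Q\cap\D_{j_+}$, then to the members of each $\ch(S)$, and so on. Let $\Sp$ be the set of all cubes so treated. It is sparse, with $E_S=S\setminus\bigcup\ch(S)$. The collections $\ch(S)$ are pairwise disjoint, and the $\G_S$ partition $\Q$. Summing \eqref{eq:local} finishes the proof.
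\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} We bound $K$. Let $f,g$ be simple and supported in $S$, and let $\varepsilon>0$. As $f$ and $g$ take finitely many values, there are finitely valued $\T$-kernels $T_n$ that vanish when $Q_n(x)\ne Q_n(y)$ and otherwise satisfy
\[
\ip{T_n(x,y)f_n(y),g_n(x)}\ge(1-\varepsilon)\,\tau(f_n(y),g_n(x)).
\]
Let $k_n=\kappa_{2^{j_n}}$. Then $k_n(x-y)=2^{-d}|Q_n(x)|^{-1}$ for $y\in Q_n(x)$, so
\[
(1-\varepsilon)B(f,g)\le2^d\sum_n\int\ip{I_{k_n,T_n}f_n,g_n}\,dx\le2^d\,\Rr^s_{p_0,1}(\I_\T)\|F\|_\infty\|G\|_\infty|S|.
\]

\textbf{Step 2.} We bound $\Rr^s(\T)$. Take constant kernels $T_n\in\T$, a cube $Q$, and $f_n=\one_Qh_n$. Then $I_{\kappa_\lambda,T_n}f_n=(\kappa_\lambda*\one_Q)T_nh_n$. Since $\kappa_\lambda*\one_Q\to\one_Q$ in $L^p(v)$ as $\lambda\downarrow0$, we get $\Rr^s(\T)\le\Rr^s_{p,v}(\I_\T)$.

\textbf{Step 3.} Assume $K<\infty$ and apply Proposition \ref{prop:sparse}. For fixed $y$, the index sets $\{n:Q_n(y)\in\G_S\}$, $S\in\Sp$, are pairwise disjoint. So are the sets $\{n:Q_n(y)\in\ch(S)\}$. We have $F_{\A_S}\le F_{\G_S}+F_{\ch(S)}$, and likewise for $G$. Thus \eqref{eq:lower}, applied in $X$ and in the $r_0'$-concave space $Y^*$, gives
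\[
\|(F_{\A_S})_S\|_{\ell^{r_1}}\le CF,\qquad\|(G_{\A_S})_S\|_{\ell^{r_0'}}\le CG.
\]
By Proposition \ref{prop:weighted}, uniformly in the grid and in $j_1,\dots,j_N$,
\begin{equation}\label{eq:Bweighted}
B(f,g)\le CK[v]_{A_p}^{\gamma(p,r_0,r_1)}\|F\|_{L^p(v)}\|G\|_{L^{p'}(v')}.
\end{equation}

\textbf{Step 4.} Let $I_n=I_{k_n,T_n}\in\I_\T$, and let $f,g$ be simple. Denote by $\beta^\omega_{n,j}$ the $n$-th summand of $B(f,g)$ for the grid $\D^\omega$ and the choice $j_n=j$. By \eqref{eq:dyadic} and Lemma \ref{lem:K},
\[
\sum_n\int|\ip{I_nf_n,g_n}|\,dx\le8^d\sum_\omega\sum_n\sum_jc_j(k_n)\beta^\omega_{n,j+3}\le2^{4d+1}\sum_\omega\sum_n\sup_j\beta^\omega_{n,j}.
\]
For each $\omega$, the last sum over $n$ is the supremum of $B(f,g)$ over $j_1,\dots,j_N$. The upper bound for $\Rr^s_{p,v}(\I_\T)$ now follows from \eqref{eq:Bweighted}, duality and density.
\end{proof}

It remains to estimate $K$. For $s<\infty$, say that $X$ has property $(D_s)$ if there is a constant $c$ such that, for all simple $f_n:\R^d\to X$ and all $\lambda_n>0$,
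\[
\Big\|\Big(\sum_n\kappa_{\lambda_n}*|f_n|^s\Big)^{1/s}\Big\|_{L^{2s}(\R^d;X)}\le c\,\Big\|\Big(\sum_n|f_n|^s\Big)^{1/s}\Big\|_{L^{2s}(\R^d;X)}.
\]

\begin{proposition}\label{prop:base}
If $X$ has $(D_s)$, or $Y^*$ has $(D_{s'})$, with constant $c$, then $K\le2^dc\,\Rr^s(\T)$.
\end{proposition}

\begin{proof}
The form $B$ and the inequality \eqref{eq:tau} are symmetric in $f$ and $g$, so we treat only the first case. Partition $\R^d$ into finitely many sets $E_i$ on which $f_n$ has the constant value $h_{n,i}$ for every $n$. Fix $x$ and put $\theta_{n,i}=|E_i\cap Q_n(x)|/|Q_n(x)|$. Then $\sum_i\theta_{n,i}=1$, and by \eqref{eq:tau},
\begin{align*}
\sum_n\frac1{|Q_n(x)|}\int_{Q_n(x)}\tau(f_n(y),g_n(x))\,dy&=\sum_{n,i}\tau\big(\theta_{n,i}^{1/s}h_{n,i},\,\theta_{n,i}^{1/s'}g_n(x)\big)\\
&\le\Rr^s(\T)\Big\|\Big(\sum_n\ip{|f_n|^s}_{Q_n(x)}\Big)^{1/s}\Big\|_XG(x).
\end{align*}
Moreover $\ip{|f_n|^s}_{Q_n(x)}\le2^d\kappa_{2^{j_n}}*|f_n|^s(x)$. Integrating in $x$ and using H\"older's inequality, we find
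\[
B(f,g)\le2^dc\,\Rr^s(\T)\|F\|_{L^{2s}}\|G\|_{L^{(2s)'}},
\]
which implies \eqref{eq:test}.
\end{proof}

\begin{example}\label{ex:admissible}
If $s$ is admissible for $\overline q$, then $X=L^{\overline q}(\Omega)$ has $(D_s)$ or $X^*$ has $(D_{s'})$.

Indeed, suppose $q_1,\dots,q_i>s$ and $q_{i+1}=\dots=q_m=s$. Let $Z$ be the iterated space with exponents $q_1/s,\dots,q_i/s$, or the scalars if $i=0$. For $\phi\ge0$ we have
\[
\|\phi^{1/s}\|_X^s=\Big\|\int_{\Omega_{i+1}\times\dots\times\Omega_m}\phi\,\Big\|_Z,
\]
and this integration commutes with convolution on $\R^d$. So $(D_s)$ follows from the $\ell^1$-boundedness in Proposition \ref{prop:NVW}. If instead $q_1,\dots,q_i<s$, the same argument applies to $X^*$ and $s'$.
\end{example}

For a space $X$ that is $s$-convex with constant one, let $X^s$ be its concavification, with norm $\||\phi|^{1/s}\|_X^s$.

\begin{corollary}\label{cor:UMD}
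Let $X,Y$ be UMD Banach function spaces, and let $r_0,r_1$ be as in Theorem \ref{thm:main}. Assume one of the following.
\begin{enumerate}
\item $\T$ is $\ell^s$-bounded, and $X^s$ or $(Y^*)^{s'}$ is a UMD Banach function space.
\item $s\in(1,\infty)$, and $\T$ is $\ell^\sigma$-bounded for all $\sigma\in(1,\infty)$.
\end{enumerate}
Then $\Rr^s_{p,v}(\I_\T)\le C[v]_{A_p}^{\gamma(p,r_0,r_1)}$ for all $p\in(1,\infty)$ and $v\in A_p$, with $C$ independent of $v$.
\end{corollary}

\begin{proof}
In case (1), Proposition \ref{prop:NVW} gives $(D_s)$ for $X$ or $(D_{s'})$ for $Y^*$, so $K<\infty$ by Proposition \ref{prop:base}. In case (2), \cite[Theorem 3.2]{Lor} states that $\Rr^s_{2,1}(\I_\T)<\infty$. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Evolution families}

Here we use the identity $T(t,u)=T(t,z)T(z,u)$ for $u\le z\le t$.

\begin{proof}[Proof of Theorem \ref{thm:evol}]
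The choice $r_0=1$, $r_1=\infty$ is always possible, so it suffices to prove the last assertion. For a scalar kernel $\theta$ with $|\theta|\le1$ we have $|I_{k,\theta\,\mathrm{Id}}f|\le|k|*|f|$. By Proposition \ref{prop:NVW} and Theorem \ref{thm:main} with $\T=\{\mathrm{Id}\}$, the convolutions $C_kf=k*f$, $k\in\K$, therefore have $\ell^s$-bound at most $C[v]_{A_p}^{\gamma(p,r_0,r_1)}$ on $L^p(\R,v;X)$.

Let $k\in\K$. By Lemma \ref{lem:K},
\[
k\one_{(0,\infty)}=\sum_{j\in\Z}4c_j(k)\,k_j,\qquad\sum_j4c_j(k)\le16,
\]
where $k_j$ is supported in $[2^j,2^{j+1})$ and $|k_j|\le\kappa_{2^{j+1}}$. In particular $k_j\in\K$.

For $\epsilon\in\{0,1\}$ define multiplication operators as follows, with $z$ running through $2^j(2\Z+\epsilon)$:
\begin{align*}
V_{j,\epsilon}f(t)&=\sum_z\one_{[z,z+2^j)}(t)\,T(t,z)f(t),\\
W_{j,\epsilon}f(u)&=\sum_z\one_{[z-2^{j+1},z)}(u)\,T(z,u)f(u).
\end{align*}
Each sum has at most one nonzero term. So both families have $\ell^s$-bound at most $\Rr^s(\T)$.

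Every $t$ lies in $[z,z+2^j)$ for exactly one $z\in2^j\Z$. If moreover $k_j(t-u)\ne0$, then $u\in[z-2^{j+1},z)$, and $T(t,u)=T(t,z)T(z,u)$. Consequently
\[
I_{k,T}=\sum_{j\in\Z}\sum_{\epsilon\in\{0,1\}}4c_j(k)\,V_{j,\epsilon}\,C_{k_j}\,W_{j,\epsilon},
\]
with convergence in operator norm. Thus $I_{k,T}/32$ lies in the closed absolutely convex hull of a fixed family whose $\ell^s$-bound is at most $C[v]_{A_p}^{\gamma(p,r_0,r_1)}\Rr^s(\T)^2$.
\end{proof}

\section{Optimality}

In this section $c_d=2^{-d}-4^{-d}$.

\subsection{The power of the weight constant}

The exponent $\gamma$ is already attained for $T=\mathrm{Id}$.

\begin{proposition}\label{prop:sharp}
Let $X$ be as in Theorem \ref{thm:mixed} and let $p\in(1,\infty)$. Let $r_0$ and $r_1$ be the smallest and the largest of $s,q_1,\dots,q_m$. Suppose that $\beta\ge0$ and that, for all $v\in A_p$, the convolutions with kernels in $\K$ have $\ell^s$-bound at most $C[v]_{A_p}^\beta$ on $L^p(\R^d,v;X)$. Then $\beta\ge\gamma(p,r_0,r_1)$.
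\end{proposition}

\begin{proof}
For $L\ge2$ choose unit vectors $h_1,\dots,h_L\in X$ with $\|h\|_{X(\ell^s)}=L^{1/r_0}$. If $r_0=s$, take them equal. If $r_0=q_i$, take normalized indicators of product sets that are disjoint in the $i$-th variable and agree in the others.

Let $v(x)=|x|^{1/L-d}$, for which $[v]_{A_p}\le C_{p,d}L$. With $R_n=[-2^{-n},2^{-n}]^d$ put
\[
f_n=\one_{R_{n-1}\setminus R_n}h_n,\qquad k_n=\kappa_{2^{2-n}},\qquad1\le n\le L.
\]
Then $\|f\|_{X(\ell^s)}\le\one_{R_0}$, while $k_n*f_n=c_dh_n$ on $R_L$. Since $v(R_L)=v(R_0)/2$, the $\ell^s$-bound is at least $c_dL^{1/r_0}/2$. Hence $\beta\ge1/r_0$.

The family of convolutions is closed under adjoints. So its $\ell^{s'}$-bound on $L^{p'}(\R^d,v';X^*)$ is at most $C[v']_{A_{p'}}^{\beta(p-1)}$. The first part, applied to $X^*$, $p'$ and $s'$, gives $\beta(p-1)\ge1/r_1'$.
\end{proof}

\subsection{A counterexample}

We need Rosenthal's inequality \cite[Lemma 1]{Ros}: for independent random variables $\xi_i\ge0$ and $1\le r<\infty$,
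\begin{equation}\label{eq:ros}
\Big\|\sum_i\xi_i\Big\|_{L^r}\le2^r\max\Big\{\sum_i\E\xi_i,\ \Big(\sum_i\E\xi_i^r\Big)^{1/r}\Big\}.
\end{equation}

\begin{theorem}\label{thm:counter}
Let $1<a<b<\infty$ and $X=\ell^a(\ell^b)$. There are countably valued measurable kernels $T_1,T_2:\R^d\times\R^d\to\calL(X)$ such that the following holds for all $p\in(1,\infty)$ and $v\in A_p$.
\begin{enumerate}
\item The range of $T_1$ is $\ell^\sigma$-bounded for all $\sigma\in[a,b]$, but $\{I_{k,T_1}:k\in\K\}$ is not $\ell^s$-bounded on $L^p(\R^d,v;X)$ for any $1\le s<b$.
\item The range of $T_2$ is $\ell^\sigma$-bounded for all $\sigma\in[a,\infty]$, but $\{I_{k,T_2}:k\in\K\}$ is not $\ell^s$-bounded on $L^p(\R^d,v;X)$ for any $1\le s<b/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Fix $L\ge2$. Let $\Pp$ be the set of standard dyadic subcubes of $[0,1)^d$ of side length $2^{-L}$. For distinct $P,P'\in\Pp$, the smallest dyadic cube containing both has side length $2^{1-n}$ for some $n=n(P,P')\in\{1,\dots,L\}$.

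We write elements of $X$ as arrays, with the $\ell^b$-norm taken along rows, and label the first $2^{Ld}$ rows by $\Pp$. On a finite probability space choose independent events $E_P$, $P\in\Pp$, of probability $1/L$, and let $u_P=L^{1/b}\one_{E_P}$. The space $L^b$ over this probability space is lattice isometric to a subspace of one row of $X$. In this way we regard the $u_P$ as unit vectors of $X$. Define
\[
U_{P,P'}h=h\big(P',n(P,P')\big)\,u_P,\qquad\T_L=\{U_{P,P'}:P\ne P'\}.
\]

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:TL}
\Rr^\sigma(\T_L)\le2^b\quad(a\le\sigma\le b),\qquad\Rr^\sigma(\T_L)\le L^{1/b}\quad(b\le\sigma\le\infty).
\end{equation}
Let $\sigma<\infty$, take finitely many $h_i\in X$ and pairs $(P_i,P_i')$, and put $H=(\sum_i|h_i|^\sigma)^{1/\sigma}$. For $P\ne P'$ let $t_{P,P'}$ be the $\ell^\sigma$-norm of the numbers $h_i(P',n(P,P'))$, taken over those $i$ with $(P_i,P_i')=(P,P')$. Put $t_{P,P}=0$. Then
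\begin{equation}\label{eq:t}
\sum_{P:\,n(P,P')=n}t_{P,P'}^\sigma\le H(P',n)^\sigma\qquad(P'\in\Pp,\ 1\le n\le L),
\end{equation}
and we have to estimate
\[
\Theta=\big\|(U_{P_i,P_i'}h_i)_i\big\|_{X(\ell^\sigma)}=\Big\|\Big(\sum_{P,P'}t_{P,P'}^\sigma u_P^\sigma\Big)^{1/\sigma}\Big\|_{L^b}.
\]
Let $a\le\sigma\le b$, and let $\rho(P')$ be the $\ell^b$-norm of row $P'$ of $H$. By \eqref{eq:t}, H\"older's inequality in $n$, and $\|\cdot\|_{\ell^b}\le\|\cdot\|_{\ell^\sigma}$,
\[
\sum_Pt_{P,P'}^\sigma\le L^{1-\sigma/b}\rho(P')^\sigma,\qquad\sum_Pt_{P,P'}^b\le\rho(P')^b.
\]
Also $\E u_P^\sigma=L^{\sigma/b-1}$ and $\E u_P^b=1$. The triangle inequality in $L^{b/\sigma}$ and \eqref{eq:ros} give
\[
\Theta^\sigma\le\sum_{P'}\Big\|\sum_Pt_{P,P'}^\sigma u_P^\sigma\Big\|_{L^{b/\sigma}}\le2^{b/\sigma}\sum_{P'}\rho(P')^\sigma\le2^{b/\sigma}\|H\|_X^\sigma,
\]
where the last step uses $\sigma\ge a$.

If $\sigma\ge b$, then $u_P\le L^{1/b}$ and \eqref{eq:t} give $\Theta\le L^{1/b}\|H\|_{\ell^\sigma}\le L^{1/b}\|H\|_X$. With maxima in place of sums, this also covers $\sigma=\infty$. This proves \eqref{eq:TL}.

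\textbf{Step 3.} For $x\in[0,1)^d$ let $P_x\in\Pp$ contain $x$. Put $T^L(x,y)=U_{P_x,P_y}$ if $x,y\in[0,1)^d$ and $P_x\ne P_y$, and $T^L(x,y)=0$ otherwise. Denote the unit vectors of $X$ by $e_{P,n}$, and let
\[
f_n(y)=\one_{[0,1)^d}(y)\,e_{P_y,n},\qquad k_n=\kappa_{2^{1-n}},\qquad1\le n\le L.
\]
Fix $x\in[0,1)^d$. Then $T^L(x,y)f_n(y)$ equals $u_{P_x}$ if $n(P_x,P_y)=n$, and vanishes otherwise. The set of such $y$ has measure $2^{(1-n)d}-2^{-nd}$, and $k_n(x-y)=2^{(n-2)d}$ on it. Hence $I_{k_n,T^L}f_n(x)=c_du_{P_x}$ for every $n$. So for all $s$ and all $x\in[0,1)^d$,
\begin{equation}\label{eq:ratio}
\|f(x)\|_{X(\ell^s)}=L^{1/b},\qquad\big\|(I_{k_n,T^L}f_n(x))_n\big\|_{X(\ell^s)}=c_dL^{1/s}.
\end{equation}

\textbf{Step 4.} With $z_i=(i,0,\dots,0)$ define
\begin{align*}
T_1(x,y)&=\sum_{i\ge1}i^{-2}\,T^{2^i}(x-z_i,y-z_i),\\
T_2(x,y)&=\sum_{i\ge1}i^{-2}\,2^{-i/b}\,T^{2^i}(x-z_i,y-z_i).
\end{align*}
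The summands have disjoint supports. The $\ell^\sigma$-bound of a union of families is at most the sum of their bounds, so \eqref{eq:TL} gives the assertions about the ranges.

Now test on the functions of Step 3, translated by $z_i$. Both norms in \eqref{eq:ratio} are constant on the same cube, and the $f_n$ vanish outside it. So for every $p$ and $v$, the $\ell^s$-bounds of the two families of integral operators are at least
\[
c_d\,i^{-2}\,2^{i(1/s-1/b)}\qquad\text{and}\qquad c_d\,i^{-2}\,2^{i(1/s-2/b)},
\]
respectively. Let $i\to\infty$.
\end{proof}

For these kernels $T^\#(x,y)=T(y,x)^*$ is again measurable, and
\begin{equation}\label{eq:adjoint}
I_{k,T}^*=I_{\check k,T^\#},\qquad\check k(x)=k(-x).
\end{equation}
Since $\check k\in\K$ if and only if $k\in\K$, a counterexample for $(X,s)$ gives one for $(X^*,s')$.

\begin{corollary}\label{cor:optimal}
Let $s,a\in(1,\infty)$, and let $J=[a,\infty]$ or $J=[1,a']$. There are a UMD Banach function space $X$ and a kernel $T$ whose range is $\ell^\sigma$-bounded for all $\sigma\in J$, such that $\{I_{k,T}:k\in\K\}$ is not $\ell^s$-bounded on $L^p(\R^d;X)$ for any $p\in(1,\infty)$.
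\end{corollary}

\begin{proof}
For $J=[a,\infty]$ use Theorem \ref{thm:counter}(2) with $b>\max\{a,2s\}$. For $J=[1,a']$ apply this with $s'$ in place of $s$, and use \eqref{eq:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Lq} and \ref{thm:mixed}]
If $s$ is admissible, then $K\le C\Rr^s(\T)$ by Example \ref{ex:admissible} and Proposition \ref{prop:base}. Theorem \ref{thm:main} then gives \eqref{eq:main}, without any assumption on the dimension of the spaces. The exponent is optimal by Proposition \ref{prop:sharp}. This proves Theorem \ref{thm:mixed}(1). It also proves Theorem \ref{thm:Lq}, because every $s$ is admissible when $m=1$.

Suppose that $s$ is not admissible, and let $j$ be the last index with $q_j\ne s$. Then there is an $i<j$ such that $q_i\le s<q_j$ or $q_i\ge s>q_j$. By \eqref{eq:adjoint} we may assume the former.

Choose a sequence of disjoint sets of finite positive measure in $\Omega_i$, another in $\Omega_j$, and one such set in each remaining $\Omega_l$. The normalized indicators of their products define a lattice isometry $\iota:\ell^{q_i}(\ell^{q_j})\to X$. Let $\pi:X\to\ell^{q_i}(\ell^{q_j})$ be the adjoint of the corresponding isometry for the conjugate exponents. Then $\pi\iota=\mathrm{Id}$. Both maps are positive contractions, so they have $\ell^s$-bound at most one.

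Let $T_1$ be the kernel of Theorem \ref{thm:counter} for $a=q_i$ and $b=q_j$, and put $T(x,y)=\iota\,T_1(x,y)\,\pi$. Its range is $\ell^s$-bounded, since $s\in[a,b)$. As $I_{k,T_1}=\pi I_{k,T}\iota$, the family $\{I_{k,T}:k\in\K\}$ is not $\ell^s$-bounded on any $L^p(\R^d,v;X)$.
\end{proof}

\appendix
\section{The size of the kernels in $\K$}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $J$ be a finite nonempty set of integers $j$ with $c_j(k)>0$, and let $0<t_j<c_j(k)$. Choose sets $E_j\subseteq\{2^j\le|x|_\infty<2^{j+1}\}$ of positive measure on which $|k|>2^{-jd}t_j$. Put
\[
\phi=\sum_{j\in J}2^{jd}|E_j|^{-1}\one_{-E_j}.
\]
Let $|x|_\infty<2^{\min J-1}$, and let $Q\ni x$ be a cube of side length $\lambda$. If $Q$ meets $-E_j$, then $2^j\le2\lambda$. Therefore
\[
\int_Q\phi\le\sum_{2^j\le2\lambda}2^{jd}\le2^{d+1}|Q|.
\]
Thus $|k|*\phi\le M\phi\le2^{d+1}$ almost everywhere near the origin. The function $|k|*\phi$ is continuous, so
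\[
\sum_{j\in J}t_j\le|k|*\phi(0)\le2^{d+1}.
\]
Taking the supremum over the $t_j$ and over $J$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMP} D. Cruz-Uribe, J.\,M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012), 408--441.

\bibitem{GLV} C. Gallarati, E. Lorist and M. Veraar, \emph{On the $\ell^s$-boundedness of a family of integral operators}, Rev. Mat. Iberoam. 32 (2016), 1277--1294.

\bibitem{GV} C. Gallarati and M. Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, Potential Anal. 46 (2017), 527--567.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem{HH} T.\,S. H\"anninen and T.\,P. Hyt\"onen, \emph{Operator-valued dyadic shifts and the $T(1)$ theorem}, Monatsh. Math. 180 (2016), 213--253.

\bibitem{HL} T.\,S. H\"anninen and E. Lorist, \emph{Sparse domination for the lattice Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. 147 (2019), 271--284.

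\bibitem{HNVW2} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Lor} E. Lorist, \emph{The $\ell^s$-boundedness of a family of integral operators on UMD Banach function spaces}, in: Positivity and Noncommutative Analysis, Birkh\"auser, 2019; arXiv:1810.12833.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266, 2026.

\bibitem{Moen} K. Moen, \emph{Sharp weighted bounds without testing or extrapolation}, Arch. Math. 99 (2012), 457--466.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{On the $R$-boundedness of stochastic convolution operators}, Positivity 19 (2015), 355--384.

\bibitem{Ros} H.\,P. Rosenthal, \emph{On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

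\bibitem{Weis} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.

\end{thebibliography}

\end{document}
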